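# Count the middle line: a short proof of the planar δ-incidence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fässler, Orponen and Pinamonti proved that a δ-separated set $P$ of points and a δ-separated set $L$ of lines in the unit square have $O(|P|^{2/3}|L|^{2/3}\delta^{-1/3})$ δ-incidences. We prove this by one direct count followed by Hölder's inequality. The only geometry needed is that disjoint discs in a parallelogram have total area at most that of the parallelogram. The same count gives their bound on rich points. Its continuous form gives their Loomis–Whitney and Sobolev inequalities in the Heisenberg group.

## 1. Introduction

Let $0<\delta\le 1$ and $Q=[-1,1]^2$. We identify $\ell=(a,b)\in Q$ with the line $y=ax+b$. A subset of $Q$, whether of points or of lines, is *$\rho$-separated* if its distinct elements are at Euclidean distance at least $\rho$. A point and a line are *δ-incident* if the point is within distance $\delta$ of the line.

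Given a set of points $P\subset Q$ and a set of lines $L\subset Q$, let $k(p)$ be the number of lines of $L$ that are δ-incident to $p$. The number of δ-incidences is $I_\delta(P,L)=\sum_{p\in P}k(p)$.

The following is the main theorem of Fässler, Orponen and Pinamonti [FOP, Theorem 1.2], with an explicit constant.

**Theorem 1.** *If $P,L\subset Q$ are δ-separated, then*
$$I_\delta(P,L)\le 18\,|P|^{2/3}|L|^{2/3}\delta^{-1/3}.$$

Examples in [FOP] show that the bound is sharp up to the constant.

### Known proofs

**Polynomial partitioning.** The proof in [FOP] first bounds the number of rich points. It uses the Guth–Katz cell decomposition, the theorems of Bézout and Harnack, a topological argument about projections of curves, and a random line. It then applies point–line duality and a dyadic summation.

**Radon transform estimates.** By thickening points and lines, one can deduce Theorem 1 from the $L^{3/2}\to L^3$ bound for the planar Radon transform. Oberlin and Stein [OS] proved that bound using Plancherel's theorem and complex interpolation. Its restricted weak-type form also suffices, and follows from Christ's method of refinements [Ch98, Gr]. That method passes to popular subsets of the points and lines, and then integrates the Jacobian of an iterated flow.

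Fässler and Pinamonti [FP] pointed out that these results give the Heisenberg Loomis–Whitney inequality of [FOP]. Recent extensions [MZ] still take [OS] as their starting point.

**Integral geometry.** Crofton's formula says that the cubes of the chord lengths of a planar convex body integrate to three times the square of its area. For nonconvex sets it becomes an inequality; see [Sc, Ga] and [DPP, Theorem 1.3]. This gives the shortest route to Theorem 1 that I can assemble from the literature. Besides Hölder's inequality, it has three steps:

1. the Blaschke–Petkantschin formula;
2. the rearrangement inequality $\iint_{S\times S}|u-u'|\,du\,du'\ge |S|^3/3$ for measurable $S\subset\mathbb R$;
3. a thickening argument to return to finite sets.

**Tube estimates with a loss.** The case $\alpha=\beta=2$ of Fu and Ren [FR, Theorem 1.5] gives the bound with an extra factor $C_\eta\delta^{-\eta}$ for any $\eta>0$. Their proof uses the high–low method and induction on scales. For other spacing conditions, [FR, Section 3] combines Hölder's inequality with Córdoba's estimate [Co] for the intersection of two tubes. That argument is the closest to ours in outline. It decomposes angles dyadically and loses logarithms.

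### What is new

The contribution is the proof. We count triples of lines through a point of $P$, and **choose the line of middle slope last**.

Suppose the two outer lines differ in slope by $\theta\ge\delta$. There are then $O(1/\theta)$ choices for the point, and $O(\theta/\delta)$ choices for the middle line. The product is $O(1/\delta)$ whatever $\theta$ is, so there is no need to decompose by angle.

Section 2 is the complete proof. It works directly with $P$ and $L$ and has no case distinctions. It needs no partitioning, Fourier analysis, refinement, pigeonholing or rearrangement, and no continuous inequality to be transferred back to finite sets.

The $O(1/\theta)$ estimate is Córdoba's. The use of the third power goes back to Crofton's formula and to work of Drury and Christ on $k$-plane transforms [Dr, Ch84]. I have not found the middle-line proof of Theorem 1 in the literature.

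Sections 3 and 4 recover the other principal results of [FOP] from the same idea. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

If $p=(x,y)$ is δ-incident to $\ell=(a,b)\in Q$, then
$$|y-ax-b|\le\delta\sqrt{1+a^2}\le 2\delta. \tag{1}$$

**Packing bound.** *Let $\rho\ge\delta$, $|m|\le1$ and $c\in\mathbb R$, and let $J$ be an interval of length $w\ge0$. A $\rho$-separated subset of*
$$\{(u,v):\ u\in J,\ |v-mu-c|\le2\delta\}$$
*has at most $8(1+w/\rho)$ elements.*

Indeed, the open discs of radius $\rho/2$ about its elements are disjoint. They lie in the parallelogram given by $\operatorname{dist}(u,J)\le\rho/2$ and $|v-mu-c|\le3\rho$, whose area is $6\rho(w+\rho)$. Divide by $\pi\rho^2/4$ and use $24/\pi<8$.

**The count.** The sum $\sum_{p\in P}k(p)^3$ counts the quadruples $(p,\ell_1,\ell_2,\ell_3)\in P\times L^3$ in which $p=(x,y)$ is δ-incident to each $\ell_i=(a_i,b_i)$. At the cost of a factor $6$, we count only those with $a_1\le a_2\le a_3$.

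* **The outer lines.** There are at most $|L|^2$ choices of $(\ell_1,\ell_3)$. Fix one, and put $\theta=a_3-a_1\in[0,2]$.

* **The point.** Applying (1) to $\ell_1$ and $\ell_3$ gives $|\theta x+b_3-b_1|\le4\delta$. The solutions $x\in[-1,1]$ form an interval $J$, possibly empty, whose length $w$ satisfies
$$w\le2,\qquad w\theta\le8\delta. \tag{2}$$
Since $x\in J$ and $|y-a_1x-b_1|\le2\delta$, the packing bound leaves at most $8(1+w/\delta)$ choices of $p$.

* **The middle line.** Once $p$ is fixed, we have $a_2\in[a_1,a_3]$ and $|b_2+xa_2-y|\le2\delta$. The packing bound, with $m=-x$, leaves at most $8(1+\theta/\delta)$ choices of $\ell_2$.

By (2), $\theta\le2$ and $\delta\le1$,
$$\Big(1+\frac w\delta\Big)\Big(1+\frac\theta\delta\Big)=1+\frac{w+\theta}{\delta}+\frac{w\theta}{\delta^2}\le\frac{1+4+8}{\delta}.$$
Therefore
$$\sum_{p\in P}k(p)^3\le 6\cdot64\cdot13\,\frac{|L|^2}{\delta}\le 18^3\,\frac{|L|^2}{\delta}.$$
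Hölder's inequality gives $I_\delta(P,L)^3\le|P|^2\sum_{p\in P}k(p)^3$, and the theorem follows. ∎

**Remark.** For $C\delta$-incidences with $C\ge1$, replace $2\delta$ by $2C\delta$. The packing constant $8$ becomes $8C$, and $13$ becomes at most $13C$. So Theorem 1 holds for $C\delta$-incidences with constant $18C$.

## 3. Rich points

Theorem 2.4 of [FOP] bounds the number of rich points when the lines may be more widely separated than the points. One further observation gives a third-moment version of it.

**Theorem 2.** *Let $0<\delta\le\epsilon\le1$. If $P\subset Q$ is δ-separated and $L\subset Q$ is $\epsilon$-separated, then*
$$\sum_{p\in P:\ k(p)\ge2}k(p)^3\le9000\,\frac{|L|^2}{\epsilon}.$$
*In particular, for each $r\ge2$, at most $9000\,|L|^2r^{-3}\epsilon^{-1}$ points of $P$ have $k(p)\ge r$.*

*Proof.* The sum $\sum_p\big(k(p)^3-k(p)\big)$ counts the quadruples of Section 2 whose three lines are not all equal. Sort each triple by slope, breaking ties by intercept. Then $\ell_1$ strictly precedes $\ell_3$, so there are at most $|L|^2/2$ outer pairs.

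Fix an outer pair for which $J$ is nonempty. Any $x\in J$ shows that $|b_3-b_1|\le\theta+4\delta$. Since $\ell_1\ne\ell_3$,
$$\epsilon\le\theta+|b_3-b_1|\le2\theta+4\delta.$$
Multiplying by $w$ and using (2) gives $w\epsilon\le24\delta$.

As before, there are at most $8(1+w/\delta)$ choices of $p$. The packing bound with $\rho=\epsilon$ then leaves at most $8(1+\theta/\epsilon)$ choices of $\ell_2$. Now
$$\Big(1+\frac w\delta\Big)\Big(1+\frac\theta\epsilon\Big)=1+\frac w\delta+\frac\theta\epsilon+\frac{w\theta}{\delta\epsilon}\le\frac{1+24+2+8}{\epsilon}.$$
Hence
$$\sum_{p\in P}\big(k(p)^3-k(p)\big)\le6\cdot\frac{|L|^2}{2}\cdot\frac{64\cdot35}{\epsilon}=6720\,\frac{|L|^2}{\epsilon}.$$
Finally, $k^3\le\frac43(k^3-k)$ for $k\ge2$, and $\frac43\cdot6720<9000$. ∎

## 4. The Heisenberg inequalities

In this section $|\cdot|$ denotes Lebesgue outer measure when applied to a set.

### The continuous count

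For a nonnegative Borel function $f$ on $\mathbb R^2$, put
$$Tf(a,b)=\int_{\mathbb R}f(u,au+b)\,du.$$
In this setting the cancellation of Section 2 is exact. The result is a form of the Blaschke–Petkantschin formula (compare [Dr]):
$$\int_{\mathbb R^2}(Tf)^3=3\int_0^1\!\int_{\mathbb R^2}\!\int_{\mathbb R^2}f(p)\,f(q)\,f\big((1-s)p+sq\big)\,dp\,dq\,ds. \tag{3}$$

To prove (3), write $(Tf)^3$ as $6$ times an integral over $u_1<u_2<u_3$. For fixed $u_1<u_3$, substitute
$$v_1=au_1+b,\qquad v_3=au_3+b,\qquad u_2=(1-s)u_1+su_3.$$
Then
$$da\,db=\frac{dv_1\,dv_3}{u_3-u_1},\qquad du_2=(u_3-u_1)\,ds,$$
and the two factors cancel. With $p=(u_1,v_1)$ and $q=(u_3,v_3)$, we obtain $6$ times the integral on the right of (3), restricted to $u_1<u_3$. The symmetry $(p,q,s)\mapsto(q,p,1-s)$ removes the restriction and turns $6$ into $3$.

### The Loomis–Whitney inequality

The Heisenberg group is $\mathbb R^3$ with the product
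$$(x,y,t)\cdot(x',y',t')=\big(x+x',\ y+y',\ t+t'+\tfrac12(xy'-yx')\big).$$
Its two vertical coordinate projections are
$$\pi_1(x,y,t)=\big(y,\ t+\tfrac{xy}{2}\big),\qquad \pi_2(x,y,t)=\big(x,\ t-\tfrac{xy}{2}\big).$$
For nonnegative Borel $f$ and $g$, the substitution $b=t-xy/2$ and Hölder's inequality give, as in [FP],
$$\int_{\mathbb R^3}(f\circ\pi_1)(g\circ\pi_2)=\int_{\mathbb R^2}g\,Tf\le\|Tf\|_3\,\|g\|_{3/2}. \tag{4}$$

**Theorem 3** ([FOP, Theorem 1.3], with an explicit constant). *Every measurable $K\subset\mathbb R^3$ satisfies*
$$|K|\le3^{1/3}\,|\pi_1(K)|^{2/3}\,|\pi_2(K)|^{2/3}.$$

*Proof.* By inner regularity we may assume that $K$ is compact. Let $f$ and $g$ be the indicator functions of $\pi_1(K)$ and $\pi_2(K)$. Bounding the last factor in (3) by $1$ gives $\|Tf\|_3^3\le3|\pi_1(K)|^2$. The left side of (4) is at least $|K|$, and the theorem follows. ∎

### The Sobolev inequality

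Identity (3) also gives the planar Oberlin–Stein bound in the form
$$\|Tf\|_3^3\le16\,\|f\|_{3/2}^3. \tag{5}$$
The constant is not optimal; for the sharp inequality see [Ch11].

To prove (5), we follow the usual proof of Young's convolution inequality. Fix $s\in(0,1)$, put $z=(1-s)p+sq$, and write
$$f(p)f(q)f(z)=\big(f(p)f(q)\big)^{1/2}\,\big(f(p)f(z)\big)^{1/2}\,\big(f(q)f(z)\big)^{1/2}.$$
Let $N=\|f\|_{3/2}^3$. The cubes of the three factors have $dp\,dq$-integrals $N$, $s^{-2}N$ and $(1-s)^{-2}N$. By (3) and Hölder's inequality,
$$\|Tf\|_3^3\le3N\int_0^1\big(s(1-s)\big)^{-2/3}\,ds=\frac{3\,\Gamma(1/3)^2}{\Gamma(2/3)}\,N.$$
The coefficient is $15.89\ldots$, which proves (5).

Let $X=\partial_x-\frac y2\partial_t$ and $Y=\partial_y+\frac x2\partial_t$. The space $BV(\mathbb H)$ consists of those $h\in L^1(\mathbb R^3)$ for which the distributions $Xh$ and $Yh$ are finite measures. We write $\|Xh\|$ and $\|Yh\|$ for their total variations.

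**Theorem 4** ([FOP, Theorem 1.8], with an explicit constant). *Every $h\in BV(\mathbb H)$ satisfies*
$$\|h\|_{4/3}\le\sqrt{\|Xh\|\,\|Yh\|}.$$

*Proof.* We use the classical argument of Gagliardo and Nirenberg. Suppose first that $h\in BV(\mathbb H)$ is smooth, and put
$$F(y,\tau)=\frac12\int_{\mathbb R}|Xh|\big(x,y,\tau-\tfrac{xy}2\big)\,dx,\qquad G(x,\tau)=\frac12\int_{\mathbb R}|Yh|\big(x,y,\tau+\tfrac{xy}2\big)\,dy.$$
Then $\|F\|_1=\frac12\|Xh\|$ and $\|G\|_1=\frac12\|Yh\|$.

These integrals run over the fibres of $\pi_1$ and $\pi_2$, which are the integral curves of $X$ and $Y$. On almost every fibre $h$ is integrable, so $|h|$ has lower limit $0$ at both ends. Applying the fundamental theorem of calculus from both ends gives $|h|\le F\circ\pi_1$ and $|h|\le G\circ\pi_2$ almost everywhere. By (4) and (5), with $f=F^{2/3}$ and $g=G^{2/3}$,
$$\int_{\mathbb R^3}|h|^{4/3}\le16^{1/3}\,\|F\|_1^{2/3}\,\|G\|_1^{2/3}=\|Xh\|^{2/3}\,\|Yh\|^{2/3}.$$

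For general $h$, let $(\varphi_j)$ be a smooth, nonnegative, compactly supported approximate identity, and put
$$h_j(\xi)=\int_{\mathbb R^3}\varphi_j(\zeta)\,h(\zeta\cdot\xi)\,d\zeta.$$
The functions $h_j$ are smooth and converge to $h$ in $L^1$. Left translations preserve Lebesgue measure and commute with $X$ and $Y$. Hence $\|Xh_j\|\le\|Xh\|$ and $\|Yh_j\|\le\|Yh\|$. Apply the smooth case to $h_j$, and use Fatou's lemma along a subsequence that converges almost everywhere. ∎
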